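\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf EFX Allocations Beyond Bivalued Valuations:\\ The Values $0$, $1$, and $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-freeness up to any good (EFX) for agents with additive valuations over indivisible goods. An allocation is EFX if no agent envies another after any one good is removed from the envied bundle, even a good that she values at zero. Such allocations are known to exist when goods take two values, whereas for three values the known general guarantee is approximate. We prove that a complete EFX allocation exists for any number of agents and goods when all values lie in $\{0,1,2\}$, after a scaling that may differ between agents. The same allocation gives every agent her groupwise maximin share. It can be computed with $O(n^2m^2)$ bipartite matching computations, where $n$ is the number of agents and $m$ is the number of goods. The existence question for arbitrary triples of values remains open.
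\end{abstract}

\section{Introduction}

When indivisible goods are divided among agents, some envy may be unavoidable: a single desirable good can go to only one of them. \emph{Envy-freeness up to any good} (EFX) \cite{gourves,caragiannis} asks that the envy be as small as the goods allow. An agent may prefer another bundle to her own, but the preference must disappear when any one good is removed from that bundle.

Whether EFX allocations always exist for additive valuations is a central open problem in fair division \cite{survey}. Work on it has taken two directions. One relaxes the requirement, for instance to a $0.618$-approximation \cite{amn} or to an allocation that leaves some goods unassigned \cite{charity}. The other keeps the requirement exact and restricts the instance. This paper follows the second direction, with no restriction on the number of agents or goods.

A basic restriction is the number of distinct values. Under \emph{binary valuations}, an agent either likes a good or has no use for it. Under \emph{bivalued valuations}, she may value every good, but some more than others. EFX allocations exist in both domains \cite{stories,dichotomous,byrka,jintao}. For three values, Amanatidis, Filos-Ratsikas, and Sgouritsa \cite{frontier} obtain a $2/3$-approximation. A recent paper proving existence for four agents lists the exact three-value problem as open for more agents \cite{four}.

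The smallest scale that combines the two restrictions is $\{0,1,2\}$. An agent marks each good as unwanted, useful, or especially useful, and regards two useful goods as worth one especially useful good. Different agents may mark the same good in any way. Does an exact EFX allocation always exist on this scale?

\subsection{Our Results}

We show that it does. For any number of agents with values in $\{0,1,2\}$, we compute a complete EFX allocation in polynomial time. We use the strong form of EFX, as in \cite{frontier}, in which the removed good may be worth zero to the envious agent. To our knowledge, exact existence in this domain was not previously known for an arbitrary number of agents. The result settles the three-value problem for the triples $\{0,c,2c\}$, where the scale $c>0$ may depend on the agent. It does not settle the problem for other triples.

Our allocation also gives every agent her \emph{groupwise maximin share} (GMMS). It therefore satisfies the maximin share and pairwise maximin share guarantees as well. Pareto optimality cannot be added, because it is incompatible with EFX in this domain \cite{plaut}.

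The algorithm does not commit to any good until its last step. It maintains two \emph{quotas} for each agent: a number of goods that she likes, and a number of those that must be worth two to her. The quotas grow in rounds, subject to the existence of an allocation that meets them all. Some agents are \emph{frozen}, meaning that their quotas stop growing although a further good may be available to them. Goods left over at the end are all given to one agent.

The difficulty lies with the frozen agents. Suppose that two agents compete for a good worth two, and the loser can obtain only one good worth one in its place. She then envies the winner permanently, so the winner must not receive any good that the loser values at zero. But other agents continue to receive goods, and the winner may come to envy them. We freeze an agent only after checking that she could not have done better in the loser's position. By Hall's theorem, the failure of this check yields a set that contains all goods she likes and has at most one good to spare. This set bounds her envy regardless of what happens in later rounds. Section~\ref{sec:envy} develops the argument and shows where the leftover goods can be placed.

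\subsection{Related Work}

We begin with the domains closest to ours; see \cite{survey} for a broader account. Amanatidis et al.\ \cite{stories} prove that maximum Nash welfare implies EFX for two common values, and they give the polynomial-time Match\&Freeze algorithm. Byrka, Malinka, and Ponitka \cite{byrka} and Jin and Tao \cite{jintao} allow the pair of values to depend on the agent. For positive pairs, Davidiuk and Ignatiev \cite{davidiuk} add Pareto optimality. EFX also exists for submodular valuations with binary marginals \cite{dichotomous}. The Nash welfare approach does not extend to $\{0,1,2\}$. Its optimum can violate EFX, and computing it is APX-hard \cite{ternaryhard}.

Other existence results restrict the agents or the goods. They cover three additive agents \cite{three}, four additive agents \cite{four}, and three types of goods \cite{threetypes}. The last restriction differs from ours, since three values permit $3^n$ types of goods. On the negative side, EFX can fail for general monotone valuations \cite{noefx} and for additive chores with three cost values \cite{hetao}.

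Maximin share allocations for $\{0,1,2\}$ were obtained by Amanatidis et al.\ \cite{mms}. The stronger groupwise notion is due to Barman et al.\ \cite{gmms}. For general triples of values, even the pairwise maximin share can be unattainable \cite{pmms}.

Our algorithm uses several earlier ideas. Allocating in rounds of matchings and stopping envied agents is the principle of Match\&Freeze \cite{stories}. Replacing bundles by quotas, and testing the quotas through Hall's theorem, appears in Zhang's work on bivalued maximin shares \cite{zhang}. Completing an allocation at an unenvied agent goes back to Lipton et al.\ \cite{lipton}. The approximation algorithm of \cite{frontier} also passes through a partial allocation in which each agent has at most one troublesome unallocated good. What is new here is the rule for choosing the frozen agents, together with the Hall-set arguments that bound their envy and locate a recipient for the leftover goods.

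\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n\ge1$ agents and a set $M$ of $m\ge1$ goods. Agent $i$ has an additive valuation $v_i$. A \emph{partial allocation} is a family $X=(X_i)_{i\in N}$ of disjoint subsets of $M$. It is an \emph{allocation} if the subsets cover $M$. Agent $i$ \emph{envies} agent $k$ if $v_i(X_k)>v_i(X_i)$.

An allocation $A$ is \emph{EFX} if $v_i(A_i)\ge v_i(A_k\setminus\{g\})$ for all agents $i,k$ and all $g\in A_k$. This version is sometimes called EFX$_0$. The allocation is \emph{GMMS-fair} if the following holds for every group $C\subseteq N$ and every $i\in C$: each partition of $\bigcup_{k\in C}A_k$ into $|C|$ possibly empty parts has a part worth at most $v_i(A_i)$ to agent $i$.

\paragraph{The valuation domain.}
Both notions are invariant under scaling an agent's valuation, so we assume that $v_i(g)\in\{0,1,2\}$ for all $i$ and $g$. Let
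\[
 L_i=\{g: v_i(g)\ge1\},\qquad B_i=\{g:v_i(g)=2\}.
\]
Agent $i$ \emph{likes} the goods in $L_i$, and the goods in $B_i$ are \emph{big} for her. Thus $v_i(S)=|S\cap L_i|+|S\cap B_i|$ for every $S\subseteq M$.

\paragraph{Quotas and tight sets.}
The algorithm works with the following description of a partial allocation.

\begin{definition}[Profile]
A \emph{profile} $\pi$ assigns to each agent $i$ a \emph{quota} $(a_i,q_i)$ of integers with $0\le a_i\le q_i$. We call $a_i$ her \emph{big quota} and $q_i$ her \emph{total quota}. A partial allocation $X$ \emph{meets} $\pi$ if $|X_i\cap B_i|\ge a_i$ and $|X_i\cap L_i|\ge q_i$ for every $i$. It \emph{realizes} $\pi$ if, in addition, $X_i\subseteq L_i$ and $|X_i|=q_i$ for every $i$. The profile is \emph{feasible} if some partial allocation meets it.
\end{definition}

Discarding surplus goods shows that every feasible profile has a realization. Lowering quotas preserves feasibility. For $S\subseteq M$, define the \emph{demand} of agent $i$ in $S$ by
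\[
 d_i^\pi(S)=
 \begin{cases}
 q_i&\text{if }L_i\subseteq S,\\
 a_i&\text{if }B_i\subseteq S\text{ and }L_i\not\subseteq S,\\
 0&\text{otherwise.}
 \end{cases}
\]
Write $\chi_i(S)=1$ in the middle case and $\chi_i(S)=0$ in the other two. Let $d^\pi(S)=\sum_i d_i^\pi(S)$. The \emph{slack} of $S$ is $|S|-d^\pi(S)$, and $S$ is \emph{tight} if its slack is zero. The next lemma collects standard consequences of Hall's theorem \cite{hall}.

\begin{lemma}\label{lem:hall}
Let $\pi$ be a profile.
\begin{enumerate}[label=(\alph*)]
\item $\pi$ is feasible if and only if every set has nonnegative slack.
\item Suppose that $X$ meets $\pi$ and that $S$ has slack $\delta$. Then $d_i^\pi(S)\le|X_i\cap S|\le d_i^\pi(S)+\delta$ for every $i$, and at most $\delta$ goods of $S$ are unallocated.
\item If $\pi$ is feasible, the intersection of two tight sets is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
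Give agent $i$ exactly $a_i$ slots adjacent to $B_i$ and $q_i-a_i$ slots adjacent to $L_i$. The profile is feasible exactly when all slots can be matched to distinct goods. Since $d^\pi(S)$ counts the slots whose neighborhood lies in $S$, part (a) is Hall's theorem.

The lower bound in (b) follows from the definition of demand. These lower bounds account for all but $\delta$ goods of $S$, which gives the other two claims.

For (c), counting slots gives $d^\pi(S\cap T)+d^\pi(S\cup T)\ge d^\pi(S)+d^\pi(T)$. If $S$ and $T$ are tight, the right side equals $|S\cap T|+|S\cup T|$. Hence the slacks of $S\cap T$ and $S\cup T$, both nonnegative, sum to at most zero.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

The algorithm proceeds in rounds. In round $t$ it tries to secure a $t$-th liked good for each agent, and then tries to make that good big. The profile is feasible at all times.

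An agent is \emph{active} in round $t$ if her total quota at the start of the round is $t-1$. During the round, an active agent is \emph{leading} if her current big quota is $t-1$, and \emph{trailing} if it is smaller. Trailing agents are served first, through the following changes to the current quotas.
\begin{enumerate}[label=(\Alph*),leftmargin=2.4em]
\item Raise the total quota of a trailing agent from $t-1$ to $t$.
\item Raise the total quota of a trailing agent $i$ from $t-1$ to $t$, and lower the total quota of a trailing agent $k$ with $a_k>a_i$ from $t$ to $t-1$.
\item Change the quota of a trailing agent from $(t-2,t-1)$ to $(t-1,t-1)$, and change the quota of a leading agent from $(t-1,t-1)$ to $(t-2,t)$.
\end{enumerate}
Change (B) gives priority to agents with fewer big goods. Change (C) revises the outcome of the previous round. It moves a big good away from an agent who can be compensated with two liked goods.

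Let $\pi^t$ be the profile reached in round $t$ when none of these changes is feasible. An agent is \emph{poor} in round $t$ if her quota in $\pi^t$ is $(t-2,t-1)$. She has missed a big good and cannot make up the difference.

\begin{algorithm}[!ht]
\caption{EFX allocation by quotas}\label{alg:main}
\begin{algorithmic}[1]
\State Give every agent the quota $(0,0)$.
\For{$t=1,\dots,m+1$}
 \State\label{l:trail} While one of (A), (B), (C) gives a feasible profile, apply it. Call the result $\pi^t$.
 \State\label{l:freeze} \emph{Freeze} each leading agent for whom exchanging quotas with some poor agent in $\pi^t$ would give a feasible profile. (The exchange is only tested.)
 \State\label{l:lead} For each unfrozen leading agent in turn, raise her total quota to $t$ if this is feasible.
 \State\label{l:big} Among the agents with quota $(t-1,t)$, find a largest set whose quotas can together be raised to $(t,t)$, and raise them.
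\EndFor
\State Compute a realization $X$ of the final profile, and let $R$ be the set of unallocated goods.
\State\label{l:host} Find an agent $h$ with $v_i(X_h\cup R)\le v_i(X_i)$ for all $i\ne h$, and add $R$ to her bundle.
\end{algorithmic}
\end{algorithm}

All remaining choices are arbitrary. An agent whose total quota is $t-1$ at the end of round $t$ is never active again. In particular, this applies to an agent frozen in round $t$.

\begin{theorem}\label{thm:main}
Suppose that each agent has an additive valuation whose singleton values, after a positive scaling, lie in $\{0,1,2\}$. Then there is an allocation that is both EFX and GMMS-fair. Algorithm~\ref{alg:main} finds one in polynomial time, using $O(n^2m^2)$ bipartite matching computations.
\end{theorem}

From now on, $(a_k,q_k)$ denotes the \emph{final} quota of agent $k$. For $s\ge0$, let $\sigma^s$ be the truncated profile in which each agent $k$ has quota $(\min\{a_k,s\},\min\{q_k,s\})$. The following lemma records the quotas that the algorithm was unable to raise. Its proof is in Appendix~\ref{app:quotas}.

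\begin{lemma}\label{lem:quotas}
The final profile has the following properties.
\begin{enumerate}[label=(\alph*)]
\item In $\pi^t$, agent $k$ is leading with quota $(t-1,t-1)$ if $a_k\ge t-1$. Otherwise she has quota $(a_k,\min\{q_k,t\})$.
\item If $a_i<q_i$ and $s=a_i+1$, then replacing the quota of $i$ in $\sigma^s$ by $(s,s)$ gives an infeasible profile.
\item Suppose that $i$ is never frozen, and let $t=q_i+1$. The profile in which $i$ has quota $(a_i,t)$ and each $k\ne i$ has quota $(\min\{a_k,t-1\},\min\{q_k,t\})$ is infeasible.
\item If also $a_i<q_i$, the profile in (c) stays infeasible when the total quota of one agent $k$ with $a_k>a_i$ and $q_k\ge t$ is lowered to $t-1$.
\end{enumerate}
\end{lemma}

By part (a), an agent is poor in round $s+1$ exactly when her final quota is $(s-1,s)$. An agent frozen in that round has final quota $(s,s)$, where $s\ge1$.

\paragraph{Giving each good to an agent who likes it is insufficient.}
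Consider the example of Plaut and Roughgarden \cite{plaut}, in which two agents value the goods $g_1,g_2,g_3$ at $(2,1,0)$ and $(2,0,1)$. Suppose that agent~1 receives $g_2$ and agent~2 receives $g_3$, as Pareto optimality requires. The agent without $g_1$ then has value one, and she values the other bundle at two even after its worthless good is removed. In Algorithm~\ref{alg:main}, one agent, say agent~1, obtains the quota $(1,1)$ in the first round. In the second round, agent~2 is poor and agent~1 is frozen. The good $g_2$ is left over and goes to agent~2, who does not like it. The resulting allocation $(\{g_1\},\{g_2,g_3\})$ is EFX.

\section{Bounding Envy from the Quotas}\label{sec:envy}

Fix any realization $X$ of the final profile, and let $R$ be the set of goods it leaves unallocated. Then $|X_k|=q_k$ and $v_k(X_k)\ge a_k+q_k$ for every agent $k$. We establish two properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
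\item\label{p:envy} If $i$ envies $k$ in $X$, then either $|X_k|=a_i+1$, or $X_k\subseteq L_i$ and $v_i(X_k)=v_i(X_i)+1$.
\item\label{p:host} Some agent $h$ satisfies $v_i(X_h\cup R)\le v_i(X_i)$ for all $i\ne h$.
\end{enumerate}
Property~\ref{p:envy} makes the partial allocation EFX, and property~\ref{p:host} allows us to complete it. We prove the first separately for agents who are never frozen and for frozen agents.

\subsection{Agents Who Are Never Frozen}

An agent who is never frozen stops only because she cannot obtain another liked good. Her envy is controlled by transfers of a single good.

\begin{lemma}\label{lem:unfrozen}
Suppose that agent $i$ is never frozen. Then $v_i(R)=0$, and $|X_k\cap L_i|\le q_i$ whenever $q_k\ge q_i+2$. If $i$ envies $k$, then one of the following holds.
\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item $q_k=a_i+1$ and $q_i\in\{a_i,a_i+1\}$. If $q_i=a_i+1$, then $X_k\subseteq B_i$.
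\item $a_i<q_i\le q_k$, $X_k\subseteq L_i$, and $v_i(X_k)=v_i(X_i)+1$. If $q_k=q_i$, then $a_k=a_i+1$.
\end{enumerate}
\end{lemma}

The idea is that another bundle can be ahead of $X_i$ by at most one liked good and by at most one big good. If it were further ahead, moving a good to $i$ would contradict Lemma~\ref{lem:quotas}. The priority given to trailing agents prevents the two advantages from adding up. One case remains: $i$ is poor, and the other bundle has one more big good together with goods that $i$ values at zero. Freezing excludes exactly this case. Appendix~\ref{app:unfrozen} gives the full proof.

\subsection{Frozen Agents}

Let $i$ be poor in round $s+1$, and let $k$ be leading in that round. Exchanging their quotas in $\pi^{s+1}$ raises the big quota of $i$ by one and lowers that of $k$ by one. It therefore changes the demand in any set $S$ by
\begin{equation}\label{eq:exchange}
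 \chi_i(S)-\chi_k(S).
\end{equation}
Call a set $T$ a \emph{blocker} for $i$ if it is tight for $\sigma^s$ and $\chi_i(T)=1$. A blocker explains why $i$ did not obtain another big good.

\begin{lemma}\label{lem:blocker}
Let $i$ be poor in round $s+1$, and write $\pi=\pi^{s+1}$.
\begin{enumerate}[label=(\alph*)]
\item Agent $i$ has a blocker, and each of her blockers is tight for $\pi$.
\item Suppose that exchanging the quotas of $i$ and a leading agent $j$ is feasible. Then $B_j\subseteq T$ for every set $T$ that is tight for $\pi$ and has $\chi_i(T)=1$.
\item Suppose that exchanging the quotas of $i$ and a leading agent $k$ is infeasible. Then some set $T$ that is tight for $\pi$ has $\chi_i(T)=1$ and $\chi_k(T)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Raising the big quota of $i$ in $\sigma^s$ increases the demand in a set $T$ by $\chi_i(T)$. The result is infeasible by Lemma~\ref{lem:quotas}(b), so Lemma~\ref{lem:hall}(a) gives a blocker. By Lemma~\ref{lem:quotas}(a), every quota in $\pi$ is at least the corresponding quota in $\sigma^s$. Since $\pi$ is feasible, a set that is tight for $\sigma^s$ is also tight for $\pi$.

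Parts (b) and (c) follow from \eqref{eq:exchange} and Lemma~\ref{lem:hall}(a). In (b), feasibility forces $\chi_j(T)=1$. In (c), the slack of some set must fall from zero to $-1$.
\end{proof}

\begin{lemma}\label{lem:frozen}
Suppose that agent $j$ is frozen. Then $v_j(R)\le1$. If $j$ envies $k$, then $X_k\subseteq L_j$ and $v_j(X_k)=v_j(X_j)+1$.
\end{lemma}
\begin{proof}
Let $j$ be frozen in round $s+1$, so that $s\ge1$ and $v_j(X_j)=2s$. Write $\pi=\pi^{s+1}$. Let $i$ be a poor agent such that the profile $\pi'$, obtained from $\pi$ by exchanging the quotas of $i$ and $j$, is feasible. Note that $X$ meets both $\pi$ and $\sigma^s$.

\emph{Big goods.} We first show that
\begin{equation}\label{eq:fewbig}
 R\cap B_j=\varnothing,\qquad\text{and}\qquad |X_k\cap B_j|\le s-1\ \text{ whenever }q_k\ge s+1.
\end{equation}
Let $T$ be a blocker for $i$. By Lemma~\ref{lem:blocker}(a) and (b), $B_j\subseteq T$. By Lemma~\ref{lem:hall}(b), all of $T$ is allocated, and each $X_k$ contains exactly $d_k^{\sigma^s}(T)\le s$ goods of $T$. This proves the first claim in \eqref{eq:fewbig}.

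Now let $q_k\ge s+1$. Then $L_k\not\subseteq T$, since otherwise $X_k$ would contain more than $s$ goods of $T$. Hence $|X_k\cap B_j|\le\min\{a_k,s\}$. Suppose that $|X_k\cap B_j|=s$. Then $a_k\ge s$, so $k$ is leading in $\pi$. She is not frozen in round $s+1$, because $q_k\ge s+1$. Lemma~\ref{lem:blocker}(c) gives a set $T'$, tight for $\pi$, with $\chi_i(T')=1$ and $\chi_k(T')=0$. By Lemma~\ref{lem:blocker}(b), $B_j\subseteq T'$. Thus $X_k$ contains a good of $T'$, and tightness gives $d_k^\pi(T')>0$. Since $\chi_k(T')=0$, this means that $L_k\subseteq T'$. But then $X_k$ contains $q_k>s=d_k^\pi(T')$ goods of the tight set $T'$, a contradiction. This proves \eqref{eq:fewbig}.

\emph{Liked goods.} Raising the total quota of $j$ in $\pi'$ gives the profile that change (C) would produce from $\pi$. That profile is infeasible. Hence some set $S\supseteq L_j$ is tight for $\pi'$. By \eqref{eq:exchange}, the slack of $S$ for $\pi$ is at most one. Lemma~\ref{lem:hall}(b) gives
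\begin{equation}\label{eq:slackone}
 |R\cap S|\le1,\qquad\text{and}\qquad |X_k\cap S|\le d_k^\pi(S)+1\ \text{ for every }k.
\end{equation}
Together with \eqref{eq:fewbig}, this shows that $v_j(R)\le1$.

Suppose finally that $v_j(X_k)\ge2s+1$. Then $q_k\ge s+1$, so \eqref{eq:fewbig} implies $|X_k\cap L_j|\ge s+2$. By \eqref{eq:slackone}, $d_k^\pi(S)\ge s+1$. All big quotas in $\pi$ are at most $s$ and all total quotas are at most $s+1$. Therefore $L_k\subseteq S$ and $d_k^\pi(S)=s+1$. Now $X_k\subseteq S$, and \eqref{eq:slackone} gives $|X_k|\le s+2$. Consequently $X_k$ consists of exactly $s+2$ goods, all liked by $j$, and $v_j(X_k)\le(s+2)+(s-1)=2s+1$.
\end{proof}

Lemmas~\ref{lem:unfrozen} and~\ref{lem:frozen} prove property~\ref{p:envy}.

\subsection{Placing the Leftover Goods}

An unenvied agent need not be a suitable recipient for $R$. A frozen agent may value that agent's bundle exactly as much as her own and also like a good in $R$. We use the blockers to find a smallest bundle that avoids both envy and such ties.

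\begin{lemma}\label{lem:host}
Property~\ref{p:host} holds.
\end{lemma}
\begin{proof}
Let $\nu=\min_k q_k$, and let $P$ be the set of agents with final quota $(\nu-1,\nu)$. These are the agents who are poor in round $\nu+1$. For each $i\in P$, choose a blocker $T_i$ of minimum size. If $P=\varnothing$, let $H=\{k:q_k=\nu\}$. Otherwise let
\[
 H=\{k:\ q_k=\nu,\ a_k<\nu,\text{ and }L_k\not\subseteq T_i\text{ for every }i\in P\}.
\]

We claim that $H$ is nonempty. This is clear if $P=\varnothing$. Otherwise choose $p\in P$ with $|T_p|$ as large as possible, and suppose that $L_p\subseteq T_i$ for some $i\in P$. By Lemma~\ref{lem:hall}(c), the set $T_p\cap T_i$ is tight for $\sigma^\nu$. It contains $B_p$ but not $L_p$, so it is a blocker for $p$ and a proper subset of $T_i$. Its size is less than $|T_i|\le|T_p|$, contrary to the choice of $T_p$. Hence $p\in H$.

Choose $h\in H$ with $a_h$ as small as possible. For each $i\in P$, tightness of $T_i$ and $L_h\not\subseteq T_i$ give $|X_h\cap T_i|\le a_h<\nu$. Therefore
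\begin{equation}\label{eq:escape}
 X_h\not\subseteq T_i\qquad\text{for every }i\in P.
\end{equation}

Consider an agent $i$ who is never frozen. Since $v_i(R)=0$, it suffices to show that she does not envy $h$. Suppose that she does, and apply Lemma~\ref{lem:unfrozen}, recalling that $q_i\ge\nu=q_h$. In case (E1), we have $q_i=a_i+1=\nu$. Thus $i\in P$ and $X_h\subseteq B_i\subseteq T_i$, contradicting \eqref{eq:escape}. In case (E2), we have $q_i=\nu$, $a_i=a_h-1<\nu$, and $X_h\subseteq L_i$. The choice of $h$ gives $i\notin H$, so $L_i\subseteq T_{i'}$ for some $i'\in P$. This again contradicts \eqref{eq:escape}.

Now consider a frozen agent $j$, with final quota $(s,s)$ and $s\ge\nu$. Since $v_j(R)\le1$, it suffices to show that $v_j(X_h)\le2s-1$. If $s>\nu$, then $v_j(X_h)\le2\nu\le2s-2$. If $s=\nu$, then $j$ was frozen because of some $i\in P$, and Lemma~\ref{lem:blocker}(a) and (b) give $B_j\subseteq T_i$. By \eqref{eq:escape}, one of the $s$ goods of $X_h$ is not big for $j$. Hence $v_j(X_h)\le2s-1$.
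\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:host}, line~\ref{l:host} finds an agent $h$. Let $A$ be the resulting allocation. Nobody envies $h$ in $A$, the other bundles are unchanged, and no agent's value has decreased. Thus, if $i$ envies $k$ in $A$, then $A_k=X_k$ and $i$ also envies $k$ in $X$.

Apply property~\ref{p:envy} to such a pair. If $|X_k|=a_i+1$, removing any good leaves value at most $2a_i\le v_i(A_i)$. Otherwise the envy is at most one, and every good of $X_k$ is worth at least one to $i$. Hence $A$ is EFX.

For GMMS, fix a group $C$, an agent $i\in C$, and a partition of $\bigcup_{k\in C}A_k$ into $|C|$ parts. Suppose first that $i$ is frozen or that $a_i<q_i$. Lemmas~\ref{lem:unfrozen} and~\ref{lem:frozen} give $v_i(A_k)\le v_i(A_i)+1$ for every $k$. The inequality is strict for $k=i$, so the parts have average value less than $v_i(A_i)+1$. Since values are integers, some part is worth at most $v_i(A_i)$.

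Suppose instead that $i$ is never frozen and $a_i=q_i$. By Lemma~\ref{lem:unfrozen}, she likes no good of $R$, and every bundle contains at most $q_i+1$ goods that she likes. Her own bundle contains exactly $q_i$. Some part therefore contains at most $q_i$ goods that she likes, and it is worth at most $2q_i=v_i(A_i)$.

The running time is established in Section~\ref{sec:runtime}.
\end{proof}

\section{Efficient Implementation}\label{sec:runtime}

A profile is tested by one matching computation in the slot graph from the proof of Lemma~\ref{lem:hall}. Every tested profile has at most $m+1$ slots, and a matching that covers all slots gives a realization.

We next bound the number of changes in line~\ref{l:trail}. The sum of the total quotas is at most $m$ and never decreases. Changes (A) and (C) increase it, so they occur at most $m$ times in the entire execution. In round $t$, change (B) strictly decreases the sum of the big quotas of the trailing agents with total quota $t$. This sum lies between $0$ and $m$, so there are at most $m$ consecutive changes of type (B) in a round. With $m+1$ rounds, there are $O(m^2)$ changes in all. Finding a feasible change, or verifying that none exists, takes $O(n^2)$ tests. Lines~\ref{l:freeze} and~\ref{l:lead} take $O(n^2)$ further tests per round.

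Line~\ref{l:big} is a weighted matching problem. An agent with quota $(t-1,t)$ has exactly one slot that accepts any good she likes. Give weight one to the edges from this slot to her big goods, and weight zero to all other edges. A set of such agents can be raised together exactly when some matching covers all slots and uses a weight-one edge for each of them. A maximum-weight matching among those covering all slots therefore gives a largest set.

Finally, line~\ref{l:host} checks each candidate $h$ directly. The blockers are needed only for the proof. Altogether the algorithm uses $O(n^2m^2)$ matching computations and polynomial additional time.

\section{Discussion}\label{sec:discussion}

The proof never tracks which goods an agent holds in a given round. Every infeasible quota leaves behind a set with little slack, and that set constrains all allocations that meet the later quotas. This is what allows an agent to be frozen while the others continue.

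The algorithm depends on a big good being worth exactly two other liked goods. Suppose instead that the values are $\{0,1,r\}$. For $r>2$, let two agents value four goods at $(r,1,1,0)$ and $(r,0,0,1)$. If the second agent obtains the big good, no agent is poor, and she also receives the last good. The first agent has value $2<r$, so EFX fails. For $1<r<2$, let three agents value five goods at
\[
 (r,1,0,0,0),\qquad (r,0,1,1,1),\qquad (0,0,1,1,1).
\]
In one execution, the second agent is frozen with the big good and the third receives the last three goods. After any one of these is removed, the second agent still values the rest at $2>r$. Both examples limit only the algorithm, since EFX allocations exist for three additive agents \cite{three}.

The natural next case is $\{0,1,r\}$ for other ratios $r$, followed by three positive values. For larger $r$, a poor agent may hold several goods, and the set in Lemma~\ref{lem:frozen} may have several goods to spare. Controlling where those goods go appears to be the main obstacle to extending our approach.

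\appendix

\section{Proof of Lemma~\ref{lem:quotas}}\label{app:quotas}

We first determine which quotas can still change after line~\ref{l:trail} of a round. The other parts then follow from the stopping conditions of the algorithm.

\paragraph{Part (a).}
Consider an agent $k$ just after line~\ref{l:trail} of round $t$.

If she is not active, her total quota is at most $t-2$ and her quota is already final.

If she is leading, her quota is $(t-1,t-1)$. Her big quota can later decrease only through change (C) in a round $t'>t$, and that change leaves it at $t'-2\ge t-1$. Hence $a_k\ge t-1$.

If she is trailing, her big quota is at most $t-2$. Line~\ref{l:big} of round $t$, and every later operation that alters a big quota, applies only to agents whose big quota is at least $t-1$. Her big quota is therefore final. If her total quota is $t-1$, it is final as well. If it is $t$, it can later decrease only through change (B) in a round $t'>t$, which leaves it at $t'-1\ge t$. In both cases her current total quota is $\min\{q_k,t\}$.

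These three cases prove (a). The same reasoning shows that just after line~\ref{l:lead} of round $t$, each agent $k$ has quota
\begin{equation}\label{eq:afterlead}
 (\min\{a_k,t-1\},\ \min\{q_k,t\}).
\end{equation}

\paragraph{Part (b).}
By \eqref{eq:afterlead}, the candidates in line~\ref{l:big} of round $s$ are the agents $k$ with $a_k\ge s-1$ and $q_k\ge s$. They include $i$ and all members of $W=\{k:a_k\ge s\}$. Let $w$ be the number of agents raised in that line. Line~\ref{l:trail} of round $s+1$ preserves the number of agents with big quota $s$, so part (a) gives $|W|=w$. The profile in (b) is obtained from \eqref{eq:afterlead}, with $t=s$, by raising the $w+1$ candidates in $W\cup\{i\}$. It is infeasible because line~\ref{l:big} chose a largest set.

\paragraph{Part (c).}
Agent $i$ is active in round $t=q_i+1$ and ends the round with total quota $t-1$. If she is trailing in $\pi^t$, change (A) is infeasible for her. If she is leading, she is not frozen, so her raise was tested in line~\ref{l:lead} and found infeasible. In both cases, part (a) and \eqref{eq:afterlead} show that every quota in the infeasible profile is at most the corresponding quota in (c).

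\paragraph{Part (d).}
Here $a_i\le t-2$, so $i$ is trailing in $\pi^t$. If $k$ is leading in $\pi^t$, her total quota there is already $t-1$, and we use the infeasibility of change (A) for $i$. Otherwise $k$ is trailing with total quota $t$ and $a_k>a_i$, and we use the infeasibility of change (B) for $i$ and $k$. In both cases, every quota in the infeasible profile is at most the corresponding quota in (d). \qed

\section{Proof of Lemma~\ref{lem:unfrozen}}\label{app:unfrozen}

Let $i$ be an agent who is never frozen, and put $t=q_i+1$. If $i$ liked a good of $R$, adding it to $X_i$ would meet the profile in Lemma~\ref{lem:quotas}(c). Hence $v_i(R)=0$. Fix $k\ne i$, and write
\[
 \lambda=|X_k\cap L_i|,\qquad \beta=|X_k\cap B_i|,
\]
so that $v_i(X_k)=\lambda+\beta$. We first bound these two counts.

\paragraph{Liked goods.}
We claim that
\begin{equation}\label{eq:liked}
 q_k\ge q_i+2\quad\Longrightarrow\quad\lambda\le q_i.
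\end{equation}
Suppose that $q_k\ge t+1$ and $\lambda\ge t$. Move a good of $X_k\cap L_i$ to $i$, choosing one outside $B_k$ if possible. Agent $k$ retains at least $t$ liked goods. If the moved good is not big for her, she retains all her big goods. Otherwise all $\lambda\ge t$ goods of $X_k\cap L_i$ were big for her, and she retains at least $t-1$ big goods. The new partial allocation meets the profile in Lemma~\ref{lem:quotas}(c), a contradiction.

\paragraph{Big goods.}
Next we claim that if $a_i<q_i$ and $q_k\ge a_i+2$, then
\begin{equation}\label{eq:big}
 \beta\le a_i\qquad\text{or}\qquad \beta=a_k=|X_k\cap B_k|=a_i+1.
\end{equation}
Put $s=a_i+1$ and suppose that $\beta\ge s$. Moving any good $g\in X_k\cap B_i$ to $i$ gives her at least $s$ big goods and leaves $k$ with at least $s$ liked goods. By Lemma~\ref{lem:quotas}(b), the move must leave $k$ with fewer than $\min\{a_k,s\}$ big goods. Thus every such $g$ lies in $B_k$, and $|X_k\cap B_k|=\min\{a_k,s\}$. It follows that
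\[
 s\le\beta\le|X_k\cap B_k|=\min\{a_k,s\}\le s.
\]
Since also $a_k\le|X_k\cap B_k|$, this proves \eqref{eq:big}.

\medskip
Now suppose that $i$ envies $k$. Then
\begin{equation}\label{eq:envies}
 \lambda+\beta\ge v_i(X_i)+1\ge a_i+q_i+1.
\end{equation}

\paragraph{The case $q_k\le a_i+1$.}
Since $\lambda+\beta\le2q_k$, inequality \eqref{eq:envies} forces $q_k=a_i+1$ and $q_i\le a_i+1$. If $q_i=a_i+1$, it also forces $\lambda+\beta=2q_k$, so that $X_k\subseteq B_i$. This is (E1).

\paragraph{The case $q_k\ge a_i+2$.}
If $a_i=q_i$, then \eqref{eq:liked} gives $\lambda+\beta\le2q_i$, contrary to \eqref{eq:envies}. Hence $a_i<q_i$, and \eqref{eq:big} applies.

Suppose first that $\beta\le a_i$. Then \eqref{eq:envies} gives $\lambda\ge q_i+1$, and \eqref{eq:liked} gives $\lambda=q_k=q_i+1$. Thus $X_k\subseteq L_i$, and equality holds throughout \eqref{eq:envies}. This is (E2).

Suppose instead that $\beta=a_k=|X_k\cap B_k|=a_i+1$. Then \eqref{eq:envies} gives $q_k\ge\lambda\ge q_i$. If $q_k=q_i$, then $X_k\subseteq L_i$ and equality holds throughout \eqref{eq:envies}. This is again (E2).

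It remains to exclude $q_k\ge q_i+1=t$. In that case, moving a good of $(X_k\cap L_i)\setminus B_k$ to $i$ would contradict Lemma~\ref{lem:quotas}(d). So $X_k\cap L_i\subseteq B_k$, and
\[
 q_i\le\lambda\le|X_k\cap B_k|=a_i+1\le q_i.
\]
Agent $i$ therefore has final quota $(t-2,t-1)$ and is poor in round $t$. Agent $k$ has $a_k=t-1$ and is leading in $\pi^t$. Move one good of $X_k\cap B_i$ to $i$. Then $i$ has at least $t-1$ big goods, while $k$ retains at least $t-2$ big goods and $t-1$ liked goods. This partial allocation meets the profile obtained from $\pi^t$ by exchanging the quotas of $i$ and $k$. Hence $k$ was frozen in round $t$, and $q_k=t-1$. This contradicts $q_k\ge t$ and completes the proof. \qed

\end{document}
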